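# One point instead of a ball: hitting Borel marker sequences exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conley and Marks proved that in a non-smooth locally finite Borel graph one can assign to each point $x$ a sequence of balls so that, for every Borel marker sequence $(A_n)$, there is an $x$ whose $n$th ball meets $A_n$ for all $n$. We show that each ball can be replaced by a single point. This holds for every non-smooth Borel equivalence relation, and the set of successful $x$ is always non-smooth. For continuous actions with infinite orbits on zero-dimensional Polish spaces, we determine exactly when the points can be chosen by locally constant rules. We also find the exact number of points needed if the choice must be invariant up to finitely many errors.

## 1. Introduction

Let $E$ be an equivalence relation on a standard Borel space $X$. A *marker set* is a Borel set meeting every $E$-class. A *marker sequence* is a sequence $(A_n)_{n\in\mathbb N}$ of marker sets. For a Borel graph $G$ these terms refer to the connectedness relation $E_G$, and $d_G$ is the path metric. A Borel equivalence relation is *smooth* if it is Borel reducible to equality on $2^{\mathbb N}$. It is *countable* if its classes are countable, and *aperiodic* if they are infinite.

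### Known results

Let $\Gamma$ be an infinite finitely generated group, and let $G$ be the Schreier graph of the free part $\mathrm{Free}(2^\Gamma)$ of its Bernoulli shift. Gao, Jackson, Krohne and Seward [GJKS] proved that, for every function $b\colon\mathbb N\to\mathbb N$ tending to infinity and every marker sequence, some $x$ satisfies $d_G(x,A_n)<b(n)$ for infinitely many $n$.

Conley and Marks obtained closeness for all $n$ by letting the function depend on the point. Call a Borel map $x\mapsto f_x\in\mathbb N^{\mathbb N}$ a *distance bound* for $G$ if for every marker sequence there is an $x$ such that
$$d_G(x,A_n)<f_x(n)\qquad\text{for all }n.\tag{1}$$

**Theorem** (Conley–Marks [CM, Theorem 1.2]). *Every non-smooth locally finite Borel graph has a distance bound.*

To my knowledge, this is the strongest previously known result of its kind. It says that a finite ball contains a marker, without saying which point of the ball is one. The sizes of these balls are necessarily unbounded, by Proposition 1.6 below.

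### New results

A *catcher* for $E$ is a sequence of Borel maps $g_n\colon X\to X$, with $g_n(x)\mathrel E x$ for all $x$ and $n$, such that for every marker sequence the *caught set*
$$T=\{x\in X: g_n(x)\in A_n\text{ for all }n\}$$
is nonempty. The catcher is *strong* if $E{\restriction}T$ is non-smooth for every marker sequence. The maps $g_n$ are fixed before the marker sequence is given.

**Theorem 1.1.** *Every non-smooth Borel equivalence relation has a strong catcher.*

The Conley–Marks theorem follows by taking $f_x(n)=d_G(x,g_n(x))+1$. Theorem 1.1 strengthens it in three ways:

- Each ball is replaced by one point.
- The conclusion holds on a non-smooth set of $x$.
- Neither local finiteness nor countability of the classes is assumed.

It also leads to a complete classification for Borel graphs.

**Corollary 1.2.** *Let $G$ be any Borel graph.*

1. *Suppose $G$ is locally countable and smooth. Then $E_G$ has a catcher if and only if $G$ has an isolated vertex, and $G$ has a distance bound if and only if some component has finite diameter.*
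2. *In every other case, both a catcher and a distance bound exist.*

The second main theorem determines when "Borel" can be improved to "continuous".

**Theorem 1.3.** *Let a countable group $\Gamma$ act continuously on a zero-dimensional Polish space $X$, with all orbits infinite. The following are equivalent.*

1. *Some orbit closure is homeomorphic to $\mathbb N^{\mathbb N}$.*
2. *There are locally constant maps $c_n\colon X\to\Gamma$ such that the maps $g_n(x)=c_n(x)x$ form a strong catcher.*
3. *There are locally constant maps $K_n$ from $X$ to the finite subsets of $\Gamma$ such that, for every marker sequence, some $x$ satisfies $K_n(x)x\cap A_n\ne\emptyset$ for all $n$.*

*If $\Gamma$ is finitely generated, these conditions hold if and only if the Schreier graph has a continuous distance bound.*

**Corollary 1.4.** *Let $\Gamma$ be a countably infinite group. The conditions of Theorem 1.3 hold for $\mathrm{Free}(2^\Gamma)$ if and only if $\Gamma$ has an element of infinite order or infinitely many elements of prime order.*

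Conley and Marks remark that their distance bound can be chosen invariant up to tail equivalence. The next theorem gives the exact number of guesses needed for invariance up to eventual equality. A *Borel assignment of finite sets* is a map $x\mapsto S(x)\subseteq[x]_E$ such that each $S(x)$ is finite, possibly empty, and $\{(x,y):y\in S(x)\}$ is Borel.

**Theorem 1.5.** *Let $E$ be an aperiodic countable Borel equivalence relation, and let $h\colon\mathbb N\to\{1,2,\dots\}$. The following are equivalent.*

1. *$E$ is non-smooth and $h(n)\to\infty$.*
2. *There are Borel assignments of finite sets $S_n$ such that:*
   - *$|S_n(x)|\le h(n)$ for all $x$ and $n$;*
   - *if $x\mathrel E x'$, then $S_n(x)=S_n(x')$ for all but finitely many $n$;*
   - *for every marker sequence, some $x$ satisfies $S_n(x)\cap A_n\neq\emptyset$ for all $n$.*

Two further natural strengthenings are false.

**Proposition 1.6.**

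1. *No map in a catcher for an aperiodic countable Borel equivalence relation is finite-to-one.*
2. *Let $G$ be a locally finite Borel graph with all components infinite, let $x\mapsto f_x$ be Borel, and let $b\in\mathbb N^{\mathbb N}$. There is a marker sequence such that every $x$ satisfying (1) has $d_G(x,A_n)>b(n)$ for all $n$.*

In particular, one cannot require the same point to satisfy the conclusions of both [CM] and [GJKS].

### Method and credit

The proof in [CM] uses the Galvin–Prikry theorem. Conley and Marks also show that their theorem cannot be proved using a Borel probability measure, or Baire category in a compatible Polish topology. We use Baire category in a *nonseparable* complete metric space: a space of sequences of reals, where the reals carry the discrete topology.

This topology comes from H. Friedman's Borel diagonalization theorem [F]. That theorem says that a Borel function from sequences of reals to reals, invariant under finite permutations, sends some sequence to one of its own terms. Marks and Rossegger observed that it yields a failure of invariant uniformization for every non-smooth relation (see [KW, §2.2]). Those results concern invariant functions. To handle marker sets, which are not invariant, we let one coordinate code a whole sequence of open sets on which the markers are generically located.

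The transfer to other relations by the Glimm–Effros dichotomy follows [CM]. The construction for Theorem 1.3 is a countably branching variant of the usual Glimm–Effros construction.

## 2. Standard facts

Our reference for classical descriptive set theory is [K]. A *partial transversal* is a set meeting each class at most once. An *embedding* is an injective reduction. The relation $E_0$ is eventual equality on $2^{\mathbb N}$. Its restriction to any nonmeager Borel set is non-smooth.

**(F1)** (Lusin–Novikov [K, 18.10].) A countable-to-one Borel map sends Borel sets to Borel sets, and its domain is a countable union of Borel sets on which it is injective. If $E$ is a countable Borel equivalence relation, there are Borel maps $t_\ell$ with $[x]_E=\{t_\ell(x):\ell\in\mathbb N\}$. Hence quantification over $[x]_E$ preserves Borelness. We use this without comment.

**(F2)** A smooth countable Borel equivalence relation has a Borel selector. Consequently its space is a countable union of Borel partial transversals, and there are $E$-invariant Borel maps $e_n$ with $[x]_E=\{e_n(x):n\in\mathbb N\}$.

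**(F3)** A Borel equivalence relation is *hyperfinite* if it is the union of an increasing sequence of Borel equivalence relations with finite classes. Every such relation Borel embeds into $E_0$ [DJK, §7]. In turn, $E_0$ Borel embeds into every non-smooth Borel equivalence relation [HKL].

**(F4)** An aperiodic countable Borel equivalence relation has pairwise disjoint marker sets $B_0,B_1,\dots$. Indeed, the Slaman–Steel lemma [SS] gives marker sets $X=M_0\supseteq M_1\supseteq\cdots$ with empty intersection. The function $r(x)=\max\{i:x\in M_i\}$ is unbounded on every class. Let $B_j$ consist of those $x$ for which $r$ takes exactly $j$ values below $r(x)$ on $[x]_E$.

**(F5)** Let $M$ be Polish, and let $L\subseteq2^{\mathbb N}\times M$ be Borel with nonmeager projection to $2^{\mathbb N}$. Then $L$ contains the graph of a Borel function defined on a nonmeager Borel set. This follows from Jankov–von Neumann uniformization [K, 18.1], since Baire measurable functions are continuous on a comeager set.

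## 3. Theorem 1.1 for countable relations

Let $D=2^{\mathbb N}$, and let $Y\subseteq D^{\mathbb N}$ be the set of injective sequences, with its usual standard Borel structure. The word "Borel" always refers to this structure.

Let $\Sigma_k$ be the finite group of permutations of $\mathbb N$ that fix every $i\ge k$, and put $\Sigma=\bigcup_k\Sigma_k$. The countable group $\Sigma$ acts freely on $Y$ by $(\sigma y)(i)=y(\sigma^{-1}i)$. Its orbit equivalence relation $F$ is hyperfinite.

Let $\mathbb S$ be the standard Borel space of finite injective sequences from $D$. For $s\in\mathbb S$, put
$$N_s=\{y\in Y:y\text{ extends }s\}.$$
These sets form a base for a topology $\tau$ on $Y$. It is induced by the complete metric that gives distinct $y,y'$ the distance $2^{-\min\{i:\,y(i)\ne y'(i)\}}$. So $(Y,\tau)$ satisfies the Baire category theorem.

The group $\Sigma$ acts by $\tau$-homeomorphisms. Since $\tau$ refines the usual topology, every Borel set has the Baire property for $\tau$. In particular, a $\tau$-nonmeager Borel set is $\tau$-comeager in some $N_s$.

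For each $s\in\mathbb S$, the $\tau$-open set $\Sigma N_s$ is $\tau$-dense. To see this, take any $s'\in\mathbb S$ and append the entries of $s$ that do not already occur in it. Every $y$ extending the resulting sequence can be moved into $N_s$ by an element of $\Sigma$.

**Lemma 3.1.** *There are Borel maps $\sigma_n\colon Y\to\Sigma$ and $\ell_n\colon Y\to\mathbb N$ with the following property. Whenever $C_{n,\ell}\subseteq Y$ are Borel sets with $\bigcup_\ell C_{n,\ell}=Y$ for every $n$, the set*
$$\{y\in Y:\ \sigma_n(y)y\in C_{n,\ell_n(y)}\text{ for all }n\}\tag{2}$$
*is $\tau$-nonmeager.*

*Proof.* Fix a Borel surjection
$$D\to(\mathbb S\times\mathbb N)^{\mathbb N},\qquad a\mapsto(s^a_n,m^a_n)_{n\in\mathbb N},$$
and an enumeration of $\Sigma$. Given $y\in Y$, write $a=y(0)$ and put $\ell_n(y)=m^a_n$. Let $\sigma_n(y)$ be the first $\sigma$ with $\sigma y\in N_{s_n^a}$, or the identity if there is none. These maps are Borel.

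Now let the sets $C_{n,\ell}$ be given. For each $n$, choose $m_n$ such that $C_{n,m_n}$ is $\tau$-nonmeager. Then choose $s_n\in\mathbb S$ such that
$$M_n=N_{s_n}\setminus C_{n,m_n}$$
is $\tau$-meager. Pick $a\in D$ with $(s_n^a,m_n^a)=(s_n,m_n)$ for all $n$. The set
$$C=\Big(\bigcap_n\Sigma N_{s_n}\Big)\setminus\bigcup_n\Sigma M_n$$
is $\tau$-comeager. The set $N_{(a)}=\{y:y(0)=a\}$ is nonempty and $\tau$-open, so $C\cap N_{(a)}$ is $\tau$-nonmeager.

Let $y\in C\cap N_{(a)}$ and $n\in\mathbb N$. Then $\ell_n(y)=m_n$. Since $y\in\Sigma N_{s_n}$, we have $\sigma_n(y)y\in N_{s_n}$. Since $y\notin\Sigma M_n$, we have $\sigma_n(y)y\notin M_n$. Hence $\sigma_n(y)y\in C_{n,m_n}$. So the set (2) contains $C\cap N_{(a)}$. ∎

Fix these maps $\sigma_n$ and $\ell_n$ for the rest of the paper.

**Lemma 3.2.** *Every Borel partial transversal of $F$ is $\tau$-meager.*

*Proof.* Suppose a Borel set $P$ is $\tau$-comeager in $N_s$. The transposition $\rho$ of $|s|$ and $|s|+1$ preserves $N_s$, so there is a point $y\in P\cap\rho^{-1}P$. Then $y$ and $\rho y$ are distinct $F$-related points of $P$. ∎

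**Lemma 3.3.** *Let $E$ be a countable Borel equivalence relation on $X$, with maps $t_\ell$ as in (F1). Let $\pi\colon Y\to X$ be a Borel injection such that $y\mathrel Fy'$ implies $\pi(y)\mathrel E\pi(y')$. Suppose the Borel maps $g_n\colon X\to X$ satisfy $g_n(x)\mathrel Ex$ for all $x$, and*
$$g_n(\pi(y))=t_{\ell_n(y)}\big(\pi(\sigma_n(y)y)\big)\qquad(y\in Y).\tag{3}$$
*Then $(g_n)$ is a strong catcher, and every caught set meets $\pi(Y)$.*

*Proof.* Let $(A_n)$ be a marker sequence with caught set $T$. Put
$$C_{n,\ell}=\{y\in Y:t_\ell(\pi(y))\in A_n\}.$$
For each $n$ these sets cover $Y$, because $A_n$ meets every class. By (3), $\pi^{-1}(T)$ is the set (2). It is therefore $\tau$-nonmeager, and in particular nonempty.

Suppose $E{\restriction}T$ were smooth. By (F2), $T$ would be a countable union of Borel partial transversals. Their preimages under $\pi$ are Borel partial transversals of $F$. Lemma 3.2 would then make $\pi^{-1}(T)$ $\tau$-meager, a contradiction. ∎

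*Proof of Theorem 1.1 for countable $E$.* By (F3), there is a Borel embedding $\pi$ of $F$ into $E$. Its range is Borel, and its inverse is Borel on that range. Define $g_n$ by (3) on $\pi(Y)$, and as the identity elsewhere. Lemma 3.3 applies. ∎

## 4. Uncountable classes and arbitrary graphs

An uncountable class has room to code every sequence of its own points. The issue is to do this in a Borel way on a non-smooth set of classes. In this section, category refers to the usual Polish topologies.

*Proof of Theorem 1.1 in general.* Let $\iota\colon2^{\mathbb N}\to X$ be a Borel embedding of $E_0$ into $E$. Put
$$H=\{(z,x):\iota(z)\mathrel Ex\},$$
with coordinate projections $p\colon H\to2^{\mathbb N}$ and $q\colon H\to X$. The map $q$ is countable-to-one. Give $H$ a Polish topology, with the same Borel sets, in which $p$ is continuous [K, §13].

Let $L$ be the set of pairs $(z,\varphi)\in2^{\mathbb N}\times C(2^{\mathbb N},H)$ such that $\varphi$ is injective and $p\circ\varphi$ is constantly $z$. This set is $G_\delta$. The fibers of $p$ are closed, so each uncountable fiber contains a Cantor set. Hence the projection of $L$ is
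$$U=\{z:[\iota(z)]_E\text{ is uncountable}\}.$$
In particular, $U$ is analytic and has the Baire property.

**Case 1: $U$ is meager.** Choose a comeager Borel set $Z$ disjoint from $U$. The invariant set $X'=q(p^{-1}(Z))$ is Borel by (F1), and $E{\restriction}X'$ is countable and non-smooth. Section 3 gives a strong catcher on $X'$. Extend it by the identity off $X'$.

**Case 2: $U$ is nonmeager.** By (F5), there are a nonmeager Borel set $Z$ and a Borel map $z\mapsto\varphi_z$ on $Z$ with $(z,\varphi_z)\in L$. Define
$$j\colon Z\times2^{\mathbb N}\to X,\qquad j(z,w)=q(\varphi_z(w)).$$
This map is Borel and countable-to-one, and $j(z,w)\mathrel E\iota(z)$. By (F1), it is injective on some nonmeager Borel set $W$.

We claim that $W$ contains a product $Z'\times K$, with $Z'$ nonmeager Borel and $K$ nonempty perfect. This is a standard Kuratowski–Mycielski argument. Choose nonempty clopen sets $O_1,O_2$ and a dense $G_\delta$ subset $W'$ of $O_1\times O_2$ with $W'\subseteq W$. Let $\mathcal K(O_2)$ be the space of nonempty compact subsets of $O_2$. The set
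$$M=\{(z,K)\in O_1\times\mathcal K(O_2):\{z\}\times K\subseteq W'\}$$
is $G_\delta$. For comeager many $z\in O_1$, the section $W'_z$ is dense in $O_2$. For such $z$, the section $M_z$ contains all nonempty finite subsets of $W'_z$, so it is a dense $G_\delta$. By the Kuratowski–Ulam theorem, for comeager many $K$ the set $\{z:(z,K)\in M\}$ is comeager in $O_1$. Since comeager many $K$ are perfect, the claim follows.

Fix a Borel bijection $w\mapsto(b_n(w))_n$ from $K$ onto $X^{\mathbb N}$. If $x=j(z,w)$ with $(z,w)\in Z'\times K$, and $b_n(w)\mathrel Ex$, put $g_n(x)=b_n(w)$. In all other cases put $g_n(x)=x$. These maps are well defined and Borel, because $j$ is injective on $Z'\times K$.

Let $(A_n)$ be a marker sequence with caught set $T$. For each $z\in Z'$ there is a $w\in K$ such that $b_n(w)\in A_n\cap[\iota(z)]_E$ for all $n$. For this $w$ we have $j(z,w)\in T$. By (F5), there is a Borel map $z\mapsto w(z)$ on a nonmeager Borel set $Z''\subseteq Z'$ with $j(z,w(z))\in T$. Then $z\mapsto j(z,w(z))$ reduces $E_0{\restriction}Z''$ to $E{\restriction}T$. So $E{\restriction}T$ is non-smooth. ∎

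*Proof of Corollary 1.2.* If $G$ is locally countable, then $E_G$ and $d_G$ are Borel. If it is also non-smooth, apply Theorem 1.1 and put $f_x(n)=d_G(x,g_n(x))+1$.

Suppose next that some vertex $v$ has an uncountable set $P$ of neighbors. The set $P$ is Borel, and the component $C$ of $v$ is analytic. So there is a Borel surjection
$$P\to C^{\mathbb N}\times\mathbb N^{\mathbb N},\qquad x\mapsto\big((g_n(x))_n,f_x\big).$$
Off $P$, put $g_n(x)=x$ and $f_x(n)=0$. Given a marker sequence, some $x\in P$ has $g_n(x)\in A_n$ and $f_x(n)=d_G(v,A_n)+2$ for all $n$. This point is caught and satisfies (1). This proves part 2.

Finally, let $G$ be locally countable and smooth. If it has an isolated vertex, the identity maps form a catcher. If a component has finite diameter $r$, then $f_x(n)=r+1$ is a distance bound.

For the converses, take $e_n$ as in (F2). Suppose there is no isolated vertex, and let $g_n$ be any Borel maps. The sets
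$$A_n=\{y:y\ne g_n(e_n(y))\}$$
are marker sets. Every $x$ equals $e_n(x)$ for some $n$, and if $g_n(x)\mathrel{E_G}x$ then $g_n(x)\notin A_n$. Similarly, suppose all components have infinite diameter, and let $x\mapsto f_x$ be Borel. The sets
$$A_n=\{y:d_G(e_n(y),y)\ge f_{e_n(y)}(n)\}$$
are marker sets, and $d_G(x,A_n)\ge f_x(n)$ whenever $x=e_n(x)$. ∎

## 5. Sharpness

For an assignment of sets $R$, write $R[A]=\bigcup_{x\in A}R(x)$.

**Lemma 5.1.** *Let $E$ be an aperiodic countable Borel equivalence relation, $R$ a Borel assignment of finite sets, and $W$ a marker set. There is a marker set $A\subseteq W$ such that $X\setminus R[A]$ is also a marker set.*

*Proof.* Take disjoint marker sets $B_j$ as in (F4). Each finite set misses some $B_j$. Let $j(x)$ be the least $j$ for which some $w\in W\cap[x]_E$ has $R(w)\cap B_j=\emptyset$. This function is Borel and invariant. The set
$$A=\{x\in W:R(x)\cap B_{j(x)}=\emptyset\}$$
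is a marker set. The Borel set $R[A]$ is disjoint from the marker set $\{x:x\in B_{j(x)}\}$. ∎

*Proof of Proposition 1.6.* For part 1, suppose $g_n$ is finite-to-one. Apply Lemma 5.1 with $W=X$ and
$$R(z)=\{g_{n+1}(x):g_n(x)=z\}.$$
Put $A_n=A$ and $A_{n+1}=X\setminus R[A]$, and let all other terms be $X$. No point is caught.

For part 2, define the finite sets
$$R_n(z)=\{w:\exists x\ (d_G(x,z)\le b(n)\text{ and }d_G(x,w)<f_x(n+1))\}.$$
Put $W_0=X$. Using Lemma 5.1, recursively choose marker sets $A_n\subseteq W_n$ such that $W_{n+1}=X\setminus R_n[A_n]$ is a marker set. Suppose $d_G(x,A_n)\le b(n)$. Then every $w$ with $d_G(x,w)<f_x(n+1)$ lies in $R_n[A_n]$, and hence outside $A_{n+1}$. So (1) fails at $n+1$. ∎

*Proof of Theorem 1.5.* Assume condition 1. Let $\pi$ be a Borel embedding of $F$ into $E$, and let $(g_n)$ be the catcher constructed from it in Section 3. Let $X'$ be the $E$-saturation of $\pi(Y)$. By (F1), $X'$ is Borel, and there is a Borel map $p\colon X'\to Y$ with $\pi(p(x))\mathrel Ex$ and $p(\pi(y))=y$.

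Let $m(n)$ be the largest $m\ge1$ with $m!\le h(n)$. Then $m(n)\to\infty$. Put
$$S_n(x)=\{g_n(\pi(\sigma p(x))):\sigma\in\Sigma_{m(n)}\}$$
for $x\in X'$, and $S_n(x)=\emptyset$ otherwise. Clearly $|S_n(x)|\le h(n)$.

If $x,x'\in X'$ are $E$-related, then $p(x)\mathrel Fp(x')$. These two points have the same $\Sigma_{m(n)}$-orbit for all large $n$, and then $S_n(x)=S_n(x')$. Finally, $g_n(x)\in S_n(x)$ for $x\in\pi(Y)$, and every caught set meets $\pi(Y)$. This proves condition 2.

Conversely, let $(S_n)$ be as in condition 2. Suppose $E$ is smooth, and take $e_n$ as in (F2). By aperiodicity, the sets
$$A_n=\{y:y\notin S_n(e_n(y))\}$$
are marker sets. But $S_n(x)\cap A_n=\emptyset$ whenever $x=e_n(x)$, and every $x$ has such an $n$. This is a contradiction.

Suppose instead that, for some $k$, we have $h(n)\le k$ for infinitely many $n$. Take disjoint marker sets $B_0,\dots,B_k$. For each such $n$, the set $S_n(x)$ misses one of them. So there is a least $i(x)\le k$ such that $S_n(x)\cap B_{i(x)}=\emptyset$ for infinitely many $n$. The function $i$ is Borel. It is invariant, because $S_n(x)=S_n(x')$ eventually when $x\mathrel Ex'$. Hence $A=\{x:x\in B_{i(x)}\}$ is a marker set. For every $x$, infinitely many of the sets $S_n(x)$ miss $A$. The constant sequence $A_n=A$ gives a contradiction. ∎

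## 6. Continuous catchers

We now prove Theorem 1.3. Condition 2 implies condition 3, with $K_n(x)=\{c_n(x)\}$.

Suppose $\Gamma$ is finitely generated, with word length $|\cdot|$. Condition 2 gives the continuous distance bound $f_x(n)=|c_n(x)|+1$. A continuous distance bound gives condition 3, with $K_n(x)=\{\gamma:|\gamma|<f_x(n)\}$. So it remains to prove $3\Rightarrow1$ and $1\Rightarrow2$ for arbitrary countable $\Gamma$.

### Proof of 3 ⇒ 1

Suppose no orbit closure is homeomorphic to $\mathbb N^{\mathbb N}$. The Alexandrov–Urysohn theorem [K, 7.7] says that a nonempty zero-dimensional Polish space whose compact subsets all have empty interior is homeomorphic to $\mathbb N^{\mathbb N}$. So each $\overline{\Gamma x}$ contains a compact set with nonempty relative interior. This interior meets $\Gamma x$. After translating, we see that $x$ itself has a compact neighborhood in $\overline{\Gamma x}$.

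Fix a complete compatible metric and a countable base $(U_j)$ for $X$. Put
$$X_j=\{x\in U_j:U_j\cap\Gamma x\text{ is totally bounded}\}.$$
These sets are Borel, since the definition needs only countable quantifiers. By the previous paragraph, they cover $X$.

Let $K_n$ be any locally constant maps from $X$ to the finite subsets of $\Gamma$. For each $z$, the set $X_j\cap\Gamma z$ has compact closure, so $K_{2j}$ takes finitely many values on it. Hence only finitely many $x\in X_j$ satisfy $z\in K_{2j}(x)x$. It follows that
$$R_j(z)=\bigcup\{K_{2j+1}(x)x:\ x\in X_j,\ z\in K_{2j}(x)x\}$$
is a Borel assignment of finite sets.

By Lemma 5.1, choose a marker set $A_{2j}$ such that $A_{2j+1}=X\setminus R_j[A_{2j}]$ is a marker set. If $x\in X_j$ and $K_{2j}(x)x$ meets $A_{2j}$, then $K_{2j+1}(x)x$ misses $A_{2j+1}$. Since the $X_j$ cover $X$, condition 3 fails. ∎

### Proof of 1 ⇒ 2

Let $Z=\overline{\Gamma z_0}$ be homeomorphic to $\mathbb N^{\mathbb N}$. Fix a complete compatible metric on $Z$ bounded by $1$. Until the last step, "clopen" means clopen in $Z$. Each nonempty clopen set can be partitioned into any prescribed positive finite or countably infinite number of nonempty clopen sets.

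We will construct a map $\pi\colon Y\to Z$ for which formula (3) is implemented by locally constant maps into $\Gamma$.

**Step 1: partitions of $Y$.** Write $u_n(y)=(\sigma_n(y),\ell_n(y))$. Let $\mathcal P_k$ be the partition of $Y$ in which $y$ and $y'$ share a cell exactly when:

- $y(i){\restriction}k=y'(i){\restriction}k$ for all $i<k$;
- $y(i)<_{\rm lex}y(j)\iff y'(i)<_{\rm lex}y'(j)$ for all $i,j<k$;
- $u_n(\rho y)=u_n(\rho y')$ for all $n<k$ and $\rho\in\Sigma_k$.

Each $\mathcal P_k$ is a countable Borel partition, and $\mathcal P_0=\{Y\}$. Each partition refines the preceding one, and together they separate points. The function $u_n$ is constant on every cell of $\mathcal P_{n+1}$.

The group $\Sigma_k$ permutes the cells of $\mathcal P_k$. It does so freely, because a nontrivial permutation changes the order pattern of an injective $k$-tuple. Write $P_k(y)$ for the cell of $\mathcal P_k$ containing $y$. For $Q\in\mathcal P_{k+1}$, write $Q^-$ for the cell of $\mathcal P_k$ containing $Q$. We regard cells of different levels as distinct indices.

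**Step 2: clopen sets and group elements.** We construct sets $V_P\subseteq Z$ and elements $\alpha_k(\sigma,P)\in\Gamma$, for $P\in\mathcal P_k$ and $\sigma\in\Sigma_k$, with the following properties.

**(a)** The sets $V_P$, for $P\in\mathcal P_k$, are nonempty, clopen, pairwise disjoint and of diameter at most $2^{-k}$. Their union is clopen.

**(b)** For $P\in\mathcal P_k$ and $\sigma,\rho\in\Sigma_k$,
$$\alpha_k(\sigma,P)V_P=V_{\sigma P},\qquad\alpha_k(\sigma\rho,P)=\alpha_k(\sigma,\rho P)\,\alpha_k(\rho,P).$$

**(c)** For $Q\in\mathcal P_{k+1}$ and $\sigma\in\Sigma_k$,
$$V_Q\subseteq V_{Q^-},\qquad\alpha_{k+1}(\sigma,Q)=\alpha_k(\sigma,Q^-).$$

Start with $V_Y=Z$ and $\alpha_0(1,Y)=1$. Suppose level $k$ has been constructed.

Choose one cell $P$ from each $\Sigma_k$-orbit in $\mathcal P_k$. Partition $V_P$ into nonempty clopen sets $W_Q$, indexed by the cells $Q\in\mathcal P_{k+1}$ with $Q^-=P$. For these $Q$ and for $\sigma\in\Sigma_k$, put $W_{\sigma Q}=\alpha_k(\sigma,P)W_Q$. By freeness, this defines $W_Q$ exactly once for each $Q\in\mathcal P_{k+1}$. By (b), for every $P\in\mathcal P_k$ the sets $W_Q$ with $Q^-=P$ partition $V_P$, and
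$$W_{\sigma Q}=\alpha_k(\sigma,Q^-)W_Q\qquad(Q\in\mathcal P_{k+1},\ \sigma\in\Sigma_k).\tag{4}$$

Now treat each $\Sigma_{k+1}$-orbit $\mathcal O\subseteq\mathcal P_{k+1}$ separately. It is finite. Let $Q_1,\dots,Q_r$ represent the $\Sigma_k$-orbits in $\mathcal O$. Since $\Gamma z_0$ is dense in $Z$, there are $\delta_i\in\Gamma$ with $\delta_iz_0\in W_{Q_i}$. Define $\beta\colon\mathcal O\to\Gamma$ by
$$\beta(\rho Q_i)=\alpha_k(\rho,Q_i^-)\,\delta_i\qquad(\rho\in\Sigma_k).$$
This is well defined by freeness. By (4), $\beta(Q)z_0\in W_Q$ for all $Q\in\mathcal O$.

Choose a clopen neighborhood $U$ of $z_0$ so small that, for each $Q\in\mathcal O$, the set $\beta(Q)U$ lies in $W_Q$ and has diameter at most $2^{-k-1}$. For $Q\in\mathcal O$ and $\sigma\in\Sigma_{k+1}$, put
$$V_Q=\beta(Q)U,\qquad\alpha_{k+1}(\sigma,Q)=\beta(\sigma Q)\beta(Q)^{-1}.$$

Property (b) at level $k+1$ is immediate. For (c), we have $V_Q\subseteq W_Q\subseteq V_{Q^-}$. Moreover, if $Q=\rho Q_i$ and $\sigma,\rho\in\Sigma_k$, then
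$$\alpha_{k+1}(\sigma,Q)=\alpha_k(\sigma\rho,Q_i^-)\,\alpha_k(\rho,Q_i^-)^{-1}=\alpha_k(\sigma,Q^-).$$
For (a), it remains only to see that $\bigcup_QV_Q$ is closed. Its complement is the open set
$$\Big(Z\setminus\bigcup_{P\in\mathcal P_k}V_P\Big)\cup\bigcup_{Q\in\mathcal P_{k+1}}(W_Q\setminus V_Q).$$
This completes the recursion.

**Step 3: the map $\pi$.** Let $\pi(y)$ be the unique point of $\bigcap_kV_{P_k(y)}$. This map is Borel, being a pointwise limit of Borel maps with countable range. It is injective, because the partitions separate points and the sets $V_P$ of each level are disjoint.

Let $\sigma\in\Sigma_k$. By (b) and (c), the element $\alpha_k(\sigma,P_k(y))$ maps $V_{P_m(y)}$ onto $V_{P_m(\sigma y)}$ for every $m\ge k$. Therefore
$$\pi(\sigma y)=\alpha_k(\sigma,P_k(y))\,\pi(y).\tag{5}$$
In particular, $\pi$ sends $F$-related points into the same $\Gamma$-orbit.

**Step 4: the maps $c_n$.** Enumerate $\Gamma=\{\gamma_\ell:\ell\in\mathbb N\}$, and put $t_\ell(x)=\gamma_\ell x$. Fix $n$. For each $P\in\mathcal P_{n+1}$, let $(\sigma,\ell)$ be the value of $u_n$ on $P$, and choose $m\ge n+1$ with $\sigma\in\Sigma_m$. For every $Q\in\mathcal P_m$ with $Q\subseteq P$, set
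$$c_n(x)=\gamma_\ell\,\alpha_m(\sigma,Q)\qquad(x\in V_Q).$$
At all remaining points of $Z$, set $c_n(x)=1$.

By (a), the sets $V_P$ are disjoint clopen sets with clopen union. By (a) and (c), the same holds for the sets $V_Q$ used inside each $V_P$. So $c_n$ is well defined and locally constant on $Z$. A nonempty closed subset of a zero-dimensional Polish space is a retract of it [K, 7.3]. Composing with a continuous retraction $X\to Z$ extends $c_n$ to a locally constant map on $X$.

By (5), for every $y\in Y$,
$$c_n(\pi(y))\,\pi(y)=\gamma_{\ell_n(y)}\,\pi(\sigma_n(y)y).$$
Thus $g_n(x)=c_n(x)x$ satisfies (3). By Lemma 3.3, $(g_n)$ is a strong catcher. ∎

### Proof of Corollary 1.4

The action is $(\gamma x)(\delta)=x(\gamma^{-1}\delta)$. Since $\Gamma$ is infinite, $X=\mathrm{Free}(2^\Gamma)$ is a dense $G_\delta$ in $2^\Gamma$, and the points with dense orbit are comeager. So $X$ is itself an orbit closure in $X$.

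Suppose $\Gamma$ has an element of infinite order or infinitely many elements of prime order. Then for every finite $K\subseteq\Gamma$ there is a nontrivial subgroup $\Lambda$ with $\Lambda\cap KK^{-1}\subseteq\{1\}$. In the first case, take the subgroup generated by a sufficiently high power of that element. In the second, use the fact that distinct subgroups of prime order intersect trivially.

The cosets $\Lambda\delta$, for $\delta\in K$, are distinct. So every pattern on $K$ extends to a point that is constant on each right coset of $\Lambda$, and hence is fixed by $\Lambda$. Thus $2^\Gamma\setminus X$ is dense. If a compact subset of $X$ contained $O\cap X$ for a nonempty open $O\subseteq2^\Gamma$, it would contain all of $O$, which is impossible. By the Alexandrov–Urysohn theorem, $X$ is homeomorphic to $\mathbb N^{\mathbb N}$.

Otherwise $\Gamma$ is a torsion group with only finitely many elements of prime order. Every nontrivial stabilizer contains one of them, so the non-free points form a finite union of closed sets. Hence $X$ is open in $2^\Gamma$. Every orbit closure in $X$ is then locally compact, so none is homeomorphic to $\mathbb N^{\mathbb N}$. ∎
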